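# Page Curve Echoes and Multi-Component Interior Islands in JT Gravity with Reflecting Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Page curve of an eternal Jackiw–Teitelboim black hole coupled to finite baths with reflecting walls, for free Dirac matter. The extremization runs over islands with many components, and no left-right symmetry is imposed. We find that the Page curve contains a sequence of echoes, in which the entropy falls below its equilibrium value. The $k$-th echo is governed by an island with exactly $k$ components, and all $2k$ quantum extremal surfaces lie behind the horizon. Its minimum is close to $k$ times the black hole entropy. We obtain the curve at all times with a controlled error, and in closed form near each minimum. We also prove that the entropy never exceeds the plateau of the infinite bath problem, so that the information paradox does not return while the exterior island is absent. The derivation rests on a representation of the fermion entropy as a minimum over weighted pairings, which makes the generalized entropy concave along null rays.

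## 1 Introduction

Unitarity requires the entropy of Hawking radiation [1] to stop growing once it is comparable to the entropy of the black hole [2]. In semiclassical gravity this behavior follows from the quantum extremal surface (QES) prescription [3] and the island formula [4–8],

$$
S(\mathcal R)=\min_{\mathcal I}\ \operatorname*{ext}_{\partial\mathcal I}\big[S_{\rm grav}(\partial\mathcal I)+S_{\rm matter}(\mathcal I\cup\mathcal R)\big]. \tag{1.1}
$$

For an eternal black hole in Jackiw–Teitelboim (JT) gravity with infinite baths, the initial linear growth [9] ends on a plateau, which is controlled by one island with endpoints outside the horizon [10].

Finite systems behave differently. If radiation is collected in finite intervals of an infinite bath, the island dominates only for a limited time [11, 12]. For free fermions the entropy then has a single dip, described by interior surfaces [12], which disappears below a critical interval length [13]. If the bath itself ends on a reflecting wall, the exterior island solution ceases to exist for a while. This "blinking island" was found by Ageev, Aref'eva and Rusalev, who noted that it produces a temporary information paradox [14].

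The closest earlier work is that of Ageev and Zueva [15]. They studied the blinking in JT gravity and continued the extremization through the horizon. They derived an approximate interior solution and showed numerically, for one set of parameters, that interior extrema dominate throughout the blinking interval. Their analysis covers left-right symmetric islands with one component. It leaves open whether a suitable extremum exists in general, and whether the symmetric one is the minimum required by (1.1).

In this paper we answer both questions in the model of [15]. A suitable extremum exists throughout the semiclassical regime specified below. However, one component is in general not enough, because the radiation returns to the black hole repeatedly.

We now summarize the results. Lengths and times are measured in units of $1/\kappa=\beta/2\pi$. On each side the wall is at distance $L$ from the AdS$_2$ boundary, and radiation is collected between $b$ and $L$. Let $S_{\rm BH}$ be the entropy of the two-sided black hole, $\alpha\ll1$ the semiclassical parameter, and $t_s=\log(1/\alpha)$ the scrambling time. Apart from the ultraviolet constant of the bath, we find

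$$
S(\mathcal R)\simeq\min\left\{\frac c3(L-b),\ \ S_{\rm BH}+\frac c3\,b,\ \ \min_{k\ge0}\left[k\Big(S_{\rm BH}-\frac c6t_s\Big)+\frac c3\Big|t-k\Big(L+\frac{t_s}2\Big)\Big|\right]\right\}. \tag{1.2}
$$

When the number of echoes is bounded, the error is $O(c)$, uniformly in $t$, $b$, $L$ and $\alpha$. The term $k=0$ is the initial growth, and $k=1$ is the interior branch of [15]. The terms with $k\ge2$ are new. They come from islands with $k$ components inside the horizon, and they can lower the entropy by an amount proportional to the size of the bath. Near the bottom of each echo we also find the endpoints and the $O(c)$ terms in closed form. The bound by the infinite bath plateau holds with no error term.

The paper is organized as follows. Section 2 gives the generalized entropy of an arbitrary island and its variational form. Section 3 constructs the candidate saddles and states the main theorem. Section 4 proves it, and Section 5 contains our conclusions. Two technical steps are carried out in the appendices.

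## 2 JT gravity with finite baths and multi-component islands

In this section we recall the model of [15] and write its generalized entropy for any number of endpoints. We then express the matter contribution as a minimum over pairings of these endpoints.

### 2.1 Geometry and conventions

We use Kruskal coordinates, related to the disk coordinates of [15] by $V=w$ and $U=-\bar w$. In the gravitating region

$$
ds^2=-\frac{4\,dU\,dV}{(1+UV)^2},\qquad \Phi=\Phi_h\,\frac{1-UV}{1+UV}. \tag{2.1}
$$

The future interior is $U,V>0$. The flat baths are attached transparently at $UV=-1$ and end on walls at $UV=-R^2$, where $R=e^L$. The matter consists of free massless Dirac fermions of total central charge $c$ in the Hartle–Hawking state. We set

$$
\alpha=\frac{cG}{3\Phi_h},\qquad h=\frac{3S_{\rm BH}}c=\frac{6S_0}c+\frac1{2\alpha},\qquad d=L-b. \tag{2.2}
$$

Backreaction in this state shifts the dilaton by a constant [15], which we absorb into the topological entropy $S_0$. Throughout we assume $b\ge1$, $d\ge1$, $t\ge0$, $S_0\ge0$ and $\alpha\ll1$. Constants implied by $O(\cdot)$ are absolute unless stated otherwise.

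### 2.2 Generalized entropy for an arbitrary island

An island with $N$ components has $n=2N$ endpoints $(U_i,V_i)$, numbered from left to right. The two radiation endpoints are

$$
(U_0,V_0)=(B,-A),\qquad (U_{n+1},V_{n+1})=(-A,B),\qquad A=e^{b-t},\quad B=e^{b+t}. \tag{2.3}
$$

Spacelike separation means

$$
-A<V_1<\dots<V_n<B,\qquad B>U_1>\dots>U_n>-A. \tag{2.4}
$$

We call an island *admissible* if, in addition, $x_i=U_iV_i$ satisfies $|x_i|<1$ for every $i$. This is the gravitating region with positive dilaton, which contains both exteriors and the interior patch used in [15].

It is convenient to use the normalized entropy $s=6S/c+2\log(\kappa\epsilon_b)$, where $\epsilon_b$ is the cutoff in the bath. The entropy of several intervals for Dirac fermions with a reflecting boundary is known exactly [16–18]. Adding the dilaton and the Weyl factors gives

$$
s(U,V)=\sum_{i=1}^n\varphi(x_i)-2b+s_{\rm m},\qquad 
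\varphi(x)=h+\log\frac2{1+x}-\frac{x}{\alpha(1+x)}, \tag{2.5}
$$

$$
s_{\rm m}=-\sum_{i<j}(-1)^{i+j}\log\big[(V_j-V_i)(U_i-U_j)\big]+\sum_{i,j}(-1)^{i+j}\log\Big(R+\frac{U_iV_j}R\Big). \tag{2.6}
$$

The sums in (2.6) run from $0$ to $n+1$. For a symmetric island with $n=2$ this is the Kruskal functional of [15]. The function $s$ is invariant under the *mirror map* $(U_i,V_i)\to(V_{n+1-i},U_{n+1-i})$, but we do not require islands to be invariant. The QES equations are

$$
\frac{\partial s_{\rm m}}{\partial V_i}=U_i\,g(x_i),\qquad \frac{\partial s_{\rm m}}{\partial U_i}=V_i\,g(x_i),\qquad g(x)=-\varphi'(x)=\frac1{\alpha(1+x)^2}+\frac1{1+x}. \tag{2.7}
$$

They are rational, so $s$ has finitely many critical values for each $n$.

### 2.3 Matter entropy as a minimum over pairings

An outgoing ray $U$ is reflected into the ingoing ray $V=-R^2/U$. We therefore regard each endpoint as two *chiral points* on a projective line. The point $V_i$ sits at $z=V_i$ and has charge $(-1)^i$. The point $U_i$ sits at $z=-R^2/U_i$ and has charge $-(-1)^i$. Their cyclic order is $V_0,\dots,V_{n+1},U_{n+1},\dots,U_0$, so the charges $e_a$ alternate. There are $m=n+2$ points of each sign.

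Assign to these points the vectors $(V_i,1)$ and $(-R,U_i/R)$, and let $\lambda_{ab}$ be the absolute value of the determinant of two such vectors. It equals $|V_i-V_j|$, $|U_i-U_j|$ or $R+U_iV_j/R$. Hence

$$
s_{\rm m}=-\sum_{a<b}e_ae_b\log\lambda_{ab}. \tag{2.8}
$$

A *link* is a pair of oppositely charged points. A *pairing* is a set of $m$ links that covers all the points.

**Lemma 1.** *Let $D$ range over doubly stochastic $m\times m$ matrices, with rows labeled by the positive points and columns by the negative points. Then*

$$
s_{\rm m}=\min_D\ \sum_{a,b}D_{ab}\Big(\log\lambda_{ab}+\frac12\log D_{ab}\Big), \tag{2.9}
$$

*and the minimizer $D^*$ has strictly positive entries.*

*Proof.* Both sides are invariant under $SL(2,\mathbb R)$. Both increase by $\log|\zeta|$ when one vector is multiplied by $\zeta$. We may thus assume that the positive points $z_a$ and the negative points $z'_b$ satisfy $z_1<z_1'<\dots<z_m<z_m'$, with $\lambda_{ab}=|z_a-z'_b|$. Write

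$$
Q(z)=\prod_a\frac{z-z_a}{z-z_a'}=1+\sum_b\frac{r_b}{z-z'_b},\qquad \frac1{Q(z)}=1-\sum_a\frac{\rho_a}{z-z_a}.
$$

Interlacing gives $r_b,\rho_a>0$. The identities $Q'(z_a)=-1/\rho_a$ and $(1/Q)'(z_b')=1/r_b$ state that

$$
D^*_{ab}=\frac{\rho_ar_b}{\lambda_{ab}^2}
$$

is doubly stochastic. The explicit residues give $\prod_a\rho_a\prod_br_b=e^{2s_{\rm m}}$. Substituting $\lambda_{ab}^2=\rho_ar_b/D^*_{ab}$ turns the sum in (2.9) into

$$
s_{\rm m}+\frac12\sum_{a,b}D_{ab}\log\frac{D_{ab}}{D^*_{ab}}.
$$

The last term is nonnegative and vanishes at $D=D^*$. ∎

The matrix $D^*$ consists of the squared entries of an orthogonal Cauchy-like matrix, which is a known object in linear algebra [19]. The minimization is the entropic form of matrix scaling [20].

We write $s_D$ for (2.5) with $s_{\rm m}$ replaced by the sum in (2.9) at fixed $D$, so that $s=\min_Ds_D$. Pairings correspond to permutation matrices, and by Birkhoff's theorem every $D$ is an average of these. Since $\sum D_{ab}\log D_{ab}\ge-m\log m$, we obtain

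$$
0\le\min_{\rm pairings}\sum_{\rm links}\log\lambda\ -\ s_{\rm m}\le\frac m2\log m. \tag{2.10}
$$

This is a uniform version of the competition between channels used at high temperature in [12].

## 3 Island saddles and echoes

Each pairing defines an upper bound $s_D$ on the generalized entropy. In this section we find exact critical points of the relevant bounds and state how they determine the Page curve. We use the shifted parameters

$$
\tilde h=h-\frac{t_s}2,\qquad \tilde b=b+\frac{t_s}2,\qquad \tilde L=L+\frac{t_s}2=\tilde b+d, \tag{3.1}
$$

and define

$$
E_\infty=\min(d,\,h+b),\qquad E_k=k\tilde h+|t-k\tilde L|,\qquad E=\min\big(E_\infty,\ \min_{k\ge0}E_k\big). \tag{3.2}
$$

### 3.1 Trivial island and plateau

For $n=0$, Eq. (2.5) gives the no-island entropy of [14, 15],

$$
s_\varnothing=\log\frac{8\cosh^2t\,\sinh^2d}{\cosh2d+\cosh2t}=2\min(t,d)+O(1). \tag{3.3}
$$

For $n=2$, take the links $V_0V_1$, $U_0U_1$, $V_2V_3$ and $U_2U_3$. The resulting $s_D$ does not depend on the wall. It has the critical point

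$$
V_2=U_1=qe^t,\qquad U_2=V_1=-qe^{-t},\qquad q\,(e^b-q)\,g(-q^2)=1, \tag{3.4}
$$

where we choose the root $q=\alpha e^{-b}(1+O(\alpha))$. The critical value is the plateau of the infinite bath problem [10],

$$
s_{\rm pl}=2\varphi(-q^2)-2b+4\log(e^b-q)=2(h+b+\log2)+O(\alpha). \tag{3.5}
$$

### 3.2 Chain solutions

For $n=2k$, take the links $V_0V_1$, $U_nU_{n+1}$ and $U_iV_{i+2}$ with $0\le i\le n-1$. This *chain* pairing gives

$$
s_{\rm ch}=\sum_{i=1}^n\varphi(x_i)-2b+\log\big[(V_1+A)(U_n+A)\big]+\sum_{i=0}^{n-1}\log\Big(R+\frac{U_iV_{i+2}}R\Big). \tag{3.6}
$$

Attach to these links the variables $Y=V_1/A$, $U_n/A$ and $U_iV_{i+2}/R^2$, and put $\theta(x)=xg(x)$. The critical point equations then state that

$$
\theta(x_i)=\frac Y{1+Y} \tag{3.7}
$$

for each of the two links that end at the endpoint $i$.

We solve them with a common $x$ and a common $Y=\theta/(1-\theta)$. As $x$ runs over $(0,\alpha/(1-\alpha))$, the value $\theta$ increases from $0$ to $1$. The solution is

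$$
V_{2j-1}=AY\Big(\frac{R^2Y}x\Big)^{j-1},\qquad V_{2j}=e^{2d}\,V_{2j-1},\qquad U_i=\frac x{V_i}, \tag{3.8}
$$

with $1\le j\le k$. The remaining condition is that the first formula gives $V_{n+1}=B$ at $j=k+1$. It reads

$$
t=kL+\frac{k+1}2\log\frac\theta{1-\theta}-\frac k2\log x. \tag{3.9}
$$

Since $\theta\ge2x$, we have $d\log Y/d\log x\ge(1-2x)/(1-\theta)\ge1$. The right-hand side of (3.9) therefore has slope at least $1/2$ in $\log x$, and it takes every real value exactly once.

Successive ratios $V_{i+1}/V_i$ alternate between $e^{2d}$ and $e^{2b}Y/x>e^{2b}$, and $V_n=x/(AY)<1/A$. The solution is thus admissible and lies in the future interior. Substituting it into (3.6) and using (3.9), we find

$$
s_k=2k\,\varphi(x)+k\log x-(k+1)\log\big[\theta(1-\theta)\big],\qquad \frac{ds_k}{dt}=2(2\theta-1). \tag{3.10}
$$

For $k=0$ this is the growth $2\log(2\cosh t)$ of [9]. For $k=1$, Eq. (3.9) is equivalent to the cubic equation derived in Section 4.1 of [15].

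Because $x=\alpha\theta\,(1+O(\alpha))$, Eqs. (3.9) and (3.10) imply

$$
\begin{aligned}
t-k\tilde L&=+\tfrac12\log\theta-\tfrac{k+1}2\log(1-\theta)+O(k),\\
\tfrac12s_k-k\tilde h&=-\tfrac12\log\theta-\tfrac{k+1}2\log(1-\theta)+O(k).
\end{aligned} \tag{3.11}
$$

One of the two logarithms is always bounded, and so

$$
s_k=2E_k+O(k)\qquad(k\ge1). \tag{3.12}
$$

### 3.3 The Page curve and its qualitative evolution

The chain solutions extremize only an upper bound on the generalized entropy. The following theorem relates them to the full problem. Put

$$
K=\frac{E_\infty}{\tilde h},\qquad \omega=(K+2)\log(K+2),\qquad s_*=\min\{s_\varnothing,\ s_{\rm pl},\ s_1,\ s_2,\dots\}. \tag{3.13}
$$

**Theorem.** *There are absolute constants $\gamma,C>0$ with the following property. Suppose that $\alpha\omega\le\gamma$. Let $s(\mathcal R)$ be the smallest value of (2.5) among all admissible extremal islands with at most $e^{\gamma/\alpha}$ components, including the empty island.*

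*(a) For every $t\ge0$,*

$$
s_*-C\omega\le s(\mathcal R)\le s_*,\qquad |s(\mathcal R)-2E|\le C\omega. \tag{3.14}
$$

*(b) If $E_k\le E_\infty-C\omega$ for some $k\ge1$, then every minimal island has exactly $k$ components, and all its endpoints lie in the future interior.*

*(c) Fix $k\ge1$ and $T>0$, and let $1/\alpha$ and $E_\infty-k\tilde h$ exceed a constant depending on $k$ and $T$. Put $\delta=e^{-2\min(d,\tilde b)}$. For $|t-k\tilde L|\le T$, the endpoints of every minimal island are given by (3.8) with relative error $O(\delta)$, and $s(\mathcal R)=s_k+O(\delta)$. Here the implied constants depend on $k$ and $T$.*

Part (a) is the precise form of (1.2). Before proving the theorem we describe three consequences.

**No paradox during the blink.** The inequality $s(\mathcal R)\le s_{\rm pl}$ holds exactly and at all times. Whenever the no-island entropy exceeds the plateau, there is an extremal island whose entropy does not. This proves the conclusion that [15] reached numerically, for all parameters covered by the theorem.

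**Echoes.** The term $E_k$ dips below the equilibrium value $E_\infty$ precisely when $k<K$. The Page curve therefore has about $K$ echoes, spaced by $\tilde L$. By (3.10), the $k$-th echo has its minimum at $\theta=1/2$, where $x=(\sqrt{1+\alpha^2}-1)/\alpha$. Part (c) then gives, up to $O(\alpha)$ in the time and $O(c\alpha)$ in the entropy,

$$
t_k=k\Big(L+\frac12\log\frac2\alpha\Big),\qquad 
S(\mathcal R)\big|_{t_k}=k\Big(S_{\rm BH}+\frac c6\log\frac{8\alpha}e\Big)+\frac c3\log\frac2{\kappa\epsilon_b}. \tag{3.15}
$$

A second echo is present once $b>\tilde h$ and $d>2\tilde h$, with margins of order $\omega$. In that regime the restriction to one component gives the wrong entropy. The numerical example of [15] has $h=75$, $b=5$ and $d=95$. It has $K\approx1.1$, which is why only the first echo appears there.

**Critical bath size.** An island dominates at some time if $d$ exceeds $\tilde h$ by a large enough constant, as one sees by comparing $s_1$ with $s_\varnothing$ at $t=\tilde L$. By (4.8) below, no island ever dominates if $d$ is below $\tilde h$ by such a constant. The threshold is thus

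$$
d_{\rm crit}=\frac{3S_{\rm BH}}c-\frac12\log\frac1\alpha+O(1). \tag{3.16}
$$

It does not depend on $b$, and it lies below the estimate $h+b+\log2$ that [15] obtained by comparison with the plateau. It is the analogue of the critical interval length of [13].

The echoes have a simple interpretation, which extends the ray picture of [12, 21]. The relation $U_iV_{i+2}\sim R^2$ says that the ingoing ray through endpoint $i+2$ is the reflection of a Hawking ray whose interior partner passes through endpoint $i$. An old black hole returns information after a scrambling time [22], so a round trip takes $2L+t_s=2\tilde L$. Both sides evolve, and the initially entangled left and right modes realign when $2t$ is a multiple of this period. A free field between two ideal mirrors would revive indefinitely (compare [23]). Here each round trip needs one more island component and costs about $S_{\rm BH}$, so the revivals end.

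## 4 Minimal quantum extremal surfaces

In this section we prove parts (a) and (b) of the theorem. Part (c) is proved in Appendix B. We first maximize the generalized entropy along null rays and then minimize over the rays. The strategy follows the maximin and minimax constructions [24–26]. The input usually supplied by quantum focusing [27, 28] is replaced by a joint concavity property, which we derive directly.

### 4.1 Concavity along null rays

For fixed $V=(V_1,\dots,V_n)$, define

$$
F(V)=\sup_U\,s(U,V), \tag{4.1}
$$

where $U$ obeys (2.4) and $1+x_i>0$. An affine parameter on the ray $V=V_i$ is $\nu_i=U_i/(1+x_i)$, and $1-V_i\nu_i=1/(1+x_i)$.

**Lemma 2.**

*(i) For fixed $V$ and $D$, the function $s_D$ is concave in $(\nu_1,\dots,\nu_n)$ on a convex domain.*

*(ii) If $\partial_Us=0$ at $(U,V)$, then $s(U,V)=F(V)$.*

*(iii) If $V_1\le-1/B$ or $V_n\ge1/A$, then $F=+\infty$. Otherwise the supremum is attained at a unique point, and $F$ is differentiable with $\nabla F=\partial_Vs$ evaluated there. This point is admissible if $4\alpha n\le1$.*

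*Proof.* (i) The dilaton term in $\varphi(x_i)$ equals $-V_i\nu_i/\alpha$, which is linear. The weights $D_{ab}$ of the links at $U_i$ sum to one. We may therefore absorb the Weyl term by dividing each of these links by $1+x_i$. A link from $U_i$ to a fixed point then becomes an affine function of $\nu_i$.

A link between two moving points $i<j$ becomes

$$
\frac{U_i-U_j}{(1+x_i)(1+x_j)}=\frac{yy'-1}\Delta,\qquad \Delta=V_j-V_i,\quad y=1+\Delta\nu_i,\quad y'=1-\Delta\nu_j. \tag{4.2}
$$

Here $y=(1+U_iV_j)/(1+x_i)$ is positive. Indeed, $U_iV_j\ge x_i$ if $U_i\ge0$, $U_iV_j\ge x_j$ if $V_j\ge0$, and $U_iV_j>0$ otherwise. The set $\{y>0,\ yy'>1\}$ is convex, and on it the function $\log(yy'-1)=\log y+\log(y'-1/y)$ is concave. The domain is the intersection of these sets with half-spaces, so (i) follows.

(ii) Let $D^*$ be the minimizer in (2.9) at the given point. The function $s_{D^*}$ lies above $s$ and touches it there. Hence the point is critical in $U$ for $s_{D^*}$, and by (i) it is a global maximum of $s_{D^*}$. It is then also a global maximum of $s$.

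(iii) If $V_n\ge1/A$, lower $U_n$ towards $-1/V_n$. The pole of $\varphi$ dominates all logarithms, and $s\to+\infty$. If $V_1\le-1/B$, raise $U_1$ towards $-1/V_1$ in the same way.

Otherwise $1+x_i$ is bounded away from zero on the whole simplex (2.4). At its boundary two neighboring $U$'s collide. Applying (2.10) to a pairing that links them shows that $s\to-\infty$, locally uniformly in $V$. The maximum is therefore attained.

Each $U_i$ has a link of positive weight $D^*_{ab}$ to $U_0$ or to $U_{n+1}$. After division by $1+x_i$, this link equals $B-(1+BV_i)\nu_i$ or $A+(1-AV_i)\nu_i$, which is not constant. Thus $s_{D^*}$ is strictly concave, and the maximum is unique. Differentiability follows from Danskin's theorem, which states that a maximum of smooth functions over a compact set, attained at a unique point, may be differentiated at that point [29]. Admissibility is shown in Appendix A.2. ∎

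The solutions (3.4) and (3.8) are critical points of concave upper bounds on $s$. Their $V$ coordinates therefore satisfy the exact inequalities

$$
F(V^{\rm pl})\le s_{\rm pl},\qquad F(V^{\rm ch})\le s_k. \tag{4.3}
$$

### 4.2 A lower bound for all extremal islands

Put $\ell_i=V_i+A$. We call $V$ *regular* if

$$
V_1\ge-\frac1B,\qquad V_n\le\frac1A,\qquad \ell_{i+1}-\ell_i\ge\frac{\ell_{i+1}}{9n}\quad(1\le i<n). \tag{4.4}
$$

Every admissible QES has regular $V$. The first two conditions follow from Lemma 2, and the third is proved in Appendix A.1.

**Lemma 3.** *Let $n\ge2$ and let $V$ be regular. Up to errors $O(m\log m)$:*

*(i) $F(V)\ge\max(2E,\,n\tilde h)$.*

*(ii) $F(V)\ge2E+2\tilde h$ if one of the spacing conditions in (4.4) is an equality.*

*(iii) $F(V)\ge2E_\infty$ if $V_1\le0$.*

*Proof.* We evaluate $s$ at the test point $U_i=\alpha/\ell_i$. Since $AB=e^{2b}>7$ and $A\le B$, regularity gives

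$$
\frac{6A}7\le\ell_i\le\frac{8B}7,\qquad V_i\le\frac B7,\qquad 0<U_i\le\frac B6,\qquad |x_i|\le\alpha.
$$

In particular $\varphi(x_i)=h+O(1)$.

*Step 1: bounds on links.* Assign a size $\mu$ to each chiral point. For island points take $\mu(V_i)=\ell_i$ and $\mu(U_i)=\alpha/\ell_i$. For the four radiation points take the absolute value of $U$ or $V$.

By (4.4) and the inequalities above, every link of type $VV$ or $UU$ obeys $\lambda_{ab}\ge\max(\mu_a,\mu_b)/(9n)$. For a link of type $UV$, inspection of the possible signs gives $UV\ge\mu_a\mu_b-3AB$. Since $R^2=e^{2d}AB>7AB$, such a link obeys $\lambda_{ab}\ge\frac12\max(R,\mu_a\mu_b/R)$.

Define the position $p=\frac12\log\mu$ for points of type $V$, and $p=L-\frac12\log\mu$ for points of type $U$. All three cases then take the form

$$
\lambda_{ab}\ge\frac1{9n}\sqrt{\mu_a\mu_b}\ e^{|p_a-p_b|}.
$$

The product of $\sqrt\mu$ over all points is $\alpha^{n/2}e^{2b}$. Using (2.10), we obtain

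$$
F(V)\ge n\tilde h+\min_{\rm pairings}\sum_{\rm links}|p_a-p_b|-O(m\log m). \tag{4.5}
$$

The positions satisfy

$$
\begin{aligned}
p(U_i)-p(V_i)&=\tilde L\qquad(1\le i\le n),\\
p(V_{n+1})-p(V_0)=p(U_{n+1})-p(U_0)&=t,\\
p(U_0)-p(V_0)=p(U_{n+1})-p(V_{n+1})&=d.
\end{aligned} \tag{4.6}
$$

*Step 2: decomposition into paths.* Given a pairing, also join $V_i$ to $U_i$ for each island endpoint. The resulting graph consists of closed loops and of two paths that end on the four radiation points. Let each island endpoint cost $\tilde h$ and each link cost $|p_a-p_b|$. The leading part of (4.5) is the total cost.

Charges alternate along a path, so its two ends have opposite charges. Either both paths connect the left side to the right side, and their ends differ in $p$ by $t$, or both return to the same side, and their ends differ by $d$.

Passing through an island endpoint shifts $p$ by $\pm\tilde L$. Suppose that a path passes through $j$ endpoints with net shift $k\tilde L$, so that $|k|\le j$. By the triangle inequality, its cost is at least

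$$
j\tilde h+|t-k\tilde L|\qquad\text{or}\qquad j\tilde h+|d-k\tilde L| \tag{4.7}
$$

in the two cases. The first expression is at least $E_k$ for $k\ge0$, and at least $E_0$ for $k<0$. The second is at least $d$ for $k=0$, and at least $\tilde h+\tilde b=h+b$ otherwise. Each path thus costs at least $E$. Together with (4.5), this proves (i).

*Step 3: deleting points.* Suppose that two oppositely charged points have positions within $O(1)$ of each other. Delete them, and link their former partners to each other if they had different ones. This raises the total link length by at most $O(1)$.

For (ii), equality at $i$ allows us to delete the pairs $V_i,V_{i+1}$ and $U_i,U_{i+1}$. Step 2 used only (4.6) and the charges, so the remaining graph still costs at least $2E$. The two deleted endpoints contribute $2\tilde h$.

For (iii), change the test point to $U_1=B/2$ and set $\mu(U_1)=B$. Then $-\frac12\le x_1\le0$, so $\varphi(x_1)\ge h$. The link bounds of Step 1 still hold, up to a factor of 2. The first endpoint now contributes at least $h+\frac12\log(B\ell_1)=h+b+O(1)$ to (4.5), in place of $\tilde h$. We may delete the pairs $V_0,V_1$ and $U_0,U_1$. One path remains, from $V_{n+1}$ to $U_{n+1}$, and it costs at least $E_\infty$. The total is at least $h+b+E_\infty\ge2E_\infty$. ∎

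Combining Lemmas 2(ii) and 3(i), every nonempty admissible QES satisfies

$$
s\ge\max(2E,\,n\tilde h)-O(n\log n). \tag{4.8}
$$

### 4.3 Existence of the minimal island

We now prove part (a). For small $\gamma$ we have $\tilde h\ge1/(3\alpha)\ge\omega/(3\gamma)$, so $\tilde h$ exceeds every error term of order $\omega$. Equations (3.3), (3.5) and (3.12) give $s_*=2E+O(K+1)$. They also show that $s_*=s_k$ is possible only for $k=O(K+1)$.

*Upper bound.* If $s_*=s_\varnothing$, there is nothing to prove. Otherwise let $V^*$ be the plateau or chain configuration that attains $s_*$, and let $n$ be its number of endpoints. We first check that $V^*$ is regular.

- For the plateau, $s_{\rm pl}\le s_\varnothing$ implies $t\ge h+b-O(1)$. Hence $V_2/A=qe^{2t-b}\gg1$, while $\ell_1<A$. The bounds on $V_1$ and $V_2$ in (4.4) follow from $q<e^{-b}$.
- For a chain, $s_k\le s_\varnothing$ implies $|t-k\tilde L|\le d-\tilde h+O(k)$. By (3.11), $-\log Y\le2|t-k\tilde L|+O(k)$, and so $V_2/A=Ye^{2d}\gg1$. Moreover $V_{i+1}>7V_i>0$ and $V_n<1/A$.

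In both cases $\ell_{i+1}\ge2\ell_i$, so $V^*$ is regular.

The regular configurations with $n$ endpoints form a compact set. On this set $F$ is a supremum of continuous functions, so it is lower semicontinuous and attains its minimum. By (4.3), this minimum is at most $s_*$.

The minimum cannot lie on the boundary of the set. On the faces $V_1=-1/B$ and $V_n=1/A$ we have $F=+\infty$. On the other faces Lemma 3(ii) gives $F\ge2E+2\tilde h-O(\omega)>s_*$. At an interior minimum $\nabla F=0$. By Lemma 2(iii), this point and its maximizing $U$ form an admissible solution of the exact equations (2.7), with entropy at most $s_*$. Hence $s(\mathcal R)\le s_*$.

*Lower bound.* For $n\le2e^{\gamma/\alpha}$ and small $\gamma$, Eq. (4.8) implies

$$
s\ge\frac12\,n\tilde h. \tag{4.9}
$$

A minimal island has $s\le s_*\le2E_\infty+O(1)$, and therefore $n\le4K+1$. The error in (4.8) is then $O(\omega)$, so $s(\mathcal R)\ge2E-O(\omega)$. The empty island obeys the same bound by (3.3). This proves (a).

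### 4.4 Number and location of the endpoints

Assume that $E_k\le E_\infty-C\omega$ with $k\ge1$. Then $|t-k\tilde L|<\min(d,\tilde b)\le\tilde L/2$. It follows that $E_0=t>d\ge E_\infty$, and that $E_{k'}>\tilde h+\min(d,\tilde b)\ge E_\infty$ for every other $k'\ge1$. In particular $E=E_k$.

Take a minimal island and the optimal pairing in (4.5). Its total cost is at most $2E_k+O(\omega)$. By (4.7), each path costs at least $E_k$. It costs at least $E_\infty$ unless it connects the two sides with net shift $k\tilde L$. For large $C$, both paths must be of this kind, and so $n\ge2k$. Any further endpoint would add $\tilde h$ to the cost, which is too much. Hence $n=2k$.

Finally, $V_1\le0$ would give $s\ge2E_\infty-O(\omega)$ by Lemma 3(iii), which is also too large. Thus $V_1>0$, and the mirror map gives $U_n>0$. By the ordering (2.4), all island coordinates $U_i$ and $V_i$ are positive. This proves (b).

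## 5 Conclusion

We solved the island extremization problem for JT gravity with reflecting baths, without a symmetric ansatz and without a restriction to one component. The radiation entropy never exceeds the infinite bath plateau, so the blinking of the exterior solution causes no paradox. The interior branch of Ageev and Zueva is the first member of a sequence. The $k$-th member has $k$ components and dominates near $t=k(L+t_s/2)$. The sequence ends when $kS_{\rm BH}$ reaches, approximately, the equilibrium entropy. The interior can therefore determine the Page curve long after the exterior solution has returned.

The result has several limitations. We took the island formula (1.1) as given and worked in the region of positive dilaton. Our estimate loses a term $O(n\log n)$, which is why the number of components is capped at $e^{\gamma/\alpha}$. Away from the echo minima the lower bound is accurate to $O(c\,\omega)$, so it does not fix the transition times to better than $O(\omega)$. We did not optimize the constants $\gamma$ and $C$.

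Lemma 1 is specific to free fermions. Entanglement revivals are known to be suppressed in holographic conformal field theories [30], and we do not expect the echoes to survive for such matter. It would be interesting to apply the present method to the Schwarzschild cavity of [14], where the matter entropy has the same form but the area term is different.

## A Spacing and admissibility of the endpoints

In this appendix we prove the two statements left open in Sections 4.1 and 4.2. Place all chiral points on the real $z$ line, omitting a point at infinity if there is one. Their charges alternate, and $V_0,\dots,V_{n+1}$ are consecutive. For $0\le i\le n$, put $\Delta_i=V_{i+1}-V_i$ and define

$$
P_i=-\sum_{z_a\le V_i<z_b}\frac{e_ae_b}{z_b-z_a}=\int_0^\infty du\ e^{-u\Delta_i}\,\Sigma_-(u)\,\Sigma_+(u). \tag{A.1}
$$

Here $\Sigma_-$ is the alternating sum of $e^{-u(V_i-z_a)}$ over $z_a\le V_i$, starting with $+1$. Likewise, $\Sigma_+$ is the alternating sum of $e^{-u(z_b-V_{i+1})}$ over $z_b\ge V_{i+1}$. The terms decrease, so $0<\Sigma_\pm\le1$. For $1\le i\le n-1$ we also have $\Sigma_\pm\ge1-e^{-u\Delta_{i\pm1}}$. From these bounds and from (2.8),

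$$
0<P_i\le\frac1{\Delta_i},\qquad \frac{\partial s_{\rm m}}{\partial V_i}=P_{i-1}-P_i. \tag{A.2}
$$

### A.1 Spacing

Consider an admissible QES. By (2.7) and (A.2), $P_{i-1}-P_i=f(U_i,V_i)$, where $f(U,V)=Ug(UV)$. For $|UV|<1$,

$$
\partial_Uf=\frac{1-UV}{\alpha(1+UV)^3}+\frac1{(1+UV)^2}>0,\qquad \partial_Vf=U^2g'(UV)\le0.
$$

It follows that $f(U_i,V_i)$ decreases with $i$. If $U_i$ and $U_{i+1}$ have opposite signs, this is immediate. Otherwise, join the two endpoints by two null segments, changing $V$ at the smaller value of $|U|$. This route stays within $|UV|<1$, and $f$ does not increase along it.

The sequence $P_i$ is therefore convex. For each $1\le i\le n-1$, either $P_i\le P_j$ for all $j\le i$, or $P_i\le P_n$. In the first case $P_i\le1/\max_{j\le i}\Delta_j\le(i+1)/\ell_{i+1}$. In the second case $P_i\le7/(6B)\le7/(3\ell_{i+1})$, because $V_n<1/A<B/7$ by Lemma 2. In both cases

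$$
P_i\le\frac{2n}{\ell_{i+1}}. \tag{A.3}
$$

Let $\eta$ be the smallest of the ratios $\Delta_i/(V_{i+1}+A)$ for $0\le i\le n$. The ratio equals $1$ at $i=0$ and is at least $3/7$ at $i=n$. If $\eta<3/7$, the minimum is attained at some $1\le i\le n-1$. There $\Delta_{i+1}\ge\Delta_i$ and $\Delta_{i-1}\ge(1-\eta)\Delta_i\ge\Delta_i/2$, so

$$
P_i\ge\int_0^\infty du\ e^{-u\Delta_i}\big(1-e^{-u\Delta_i}\big)\big(1-e^{-u\Delta_i/2}\big)=\frac7{30\,\Delta_i}.
$$

Comparison with (A.3) gives $\eta\ge7/(60n)>1/(9n)$. This is the last condition in (4.4).

### A.2 Admissibility of the maximum

Fix $V$ with $V_1>-1/B$ and $V_n<1/A$. Then $x_i>-1$ for all $i$, and $x_i<A/B\le1$ whenever $V_i\le0$. Let $r,\dots,n$ be the indices with $V_i>0$. Maximize $s$ over $U$ under the additional constraints $x_i\le1$. At the maximum, $\partial s/\partial U_i\ge0$ for $i\ge r$.

The mirror image of (A.2) reads $\partial s_{\rm m}/\partial U_i=P'_i-P'_{i-1}$, with $0<P_i'\le1/(U_i-U_{i+1})$. Summation by parts gives

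$$
\begin{aligned}
\sum_{i=r}^n(U_i+A)\,V_i\,g(x_i)&\le\sum_{i=r}^n(U_i+A)(P'_i-P'_{i-1})\\
&=\sum_{i=r}^n(U_i-U_{i+1})P_i'-(U_r+A)P'_{r-1}\le n.
\end{aligned}
$$

All terms on the left are positive. A term with $x_i=1$ would exceed $g(1)>1/(4\alpha)$, which is impossible when $4\alpha n\le1$. No constraint is therefore active, and the point is critical in $U$. By Lemma 2(ii) it is the unconstrained maximum, which is thus admissible.

## B The bottom of an echo

In this appendix we prove part (c) of the theorem. All constants may depend on $k$ and $T$. We write $X\asymp X'$ if $X/X'$ lies between two positive constants. For $|t-k\tilde L|\le T$, Eq. (3.11) shows that the chain solution has $Y\asymp1$ and $x\asymp\alpha$.

### B.1 Localization of the endpoints

A minimal island has $s\le s_k=2k\tilde h+O(1)$. By (4.9) it has $n=O(1)$, so the error in (4.5) is $O(1)$. The argument of Section 4.4 then shows that $n=2k$, that each path makes $k$ forward shifts, and that every link has $|p_a-p_b|=O(1)$.

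Up to $O(1)$, the $j$-th endpoint on the path starting at $V_0$ thus has $p(V)=p(V_0)+(j-1)\tilde L$. On the path starting at $U_0$, the corresponding position is larger by $d$. Both $d$ and $\tilde b$ are large, so the two sequences interlace. Comparing with (3.8), and then using the mirror map, we find

$$
V_i+A\asymp V_i^{\rm ch},\qquad U_i+A\asymp U_i^{\rm ch}. \tag{B.1}
$$

On the $z$ line, the links of the chain pairing now occupy separate scales. The link $V_0V_1$ has $|z|=O(A)$. The link $U_iV_{i+2}$ has $|z|\asymp V_{i+2}^{\rm ch}$. The link $U_nU_{n+1}$ has $1/|z|=O(A/R^2)$. Successive scales differ by a factor of order $e^{2d}$ or $e^{2\tilde b}$.

### B.2 Comparison with the chain equations

The difference $s-s_{\rm ch}$ consists of those terms in (2.8) that join points of different links. Each link is neutral, so these terms combine into a sum of $\pm\log|1-z_a/z_b|$ with $z_a/z_b=O(\delta)$. Hence $s-s_{\rm ch}=O(\delta)$. The same bound holds for its first derivatives with respect to $V_i/V_i^{\rm ch}$ and $U_i/U_i^{\rm ch}$.

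In these variables the derivative of each link term in (3.6) is positive and of order one. Since $g(x_i)\asymp1/\alpha$, the QES equations give $U_i\asymp U_i^{\rm ch}$ and $V_i\asymp V_i^{\rm ch}$ for all $i$. They then reduce to (3.7) with an error $O(\delta)$.

Along the path through the odd endpoints, all link variables $Y$ therefore agree up to a factor $1+O(\delta)$, and so do all $x_i$. The same holds along the path through the even endpoints. On each path we have the identity

$$
\prod_{\rm links}Y=e^{2t}\prod_{\rm endpoints}\frac{x_i}{R^2},
$$

which becomes (3.9) with an error $O(\delta)$. The right-hand side of (3.9) has slope at least $1/2$ in $\log x$. This fixes $x$, $Y$ and all the coordinates to their chain values, up to a relative error $O(\delta)$. Substitution into (3.6) gives $s(\mathcal R)=s_k+O(\delta)$. ∎
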